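\documentclass{iopart}
\usepackage{amssymb,latexsym}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}

\begin{document}
\title{No-event-horizon theorem for spacetimes with spacelike $G_{1}$ isometry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study four-dimensional spacetimes with a spacelike translational isometry, assuming only the null energy condition. We prove that if the reduced $(2+1)$ spacetime has a conical far zone, in which light can circle indefinitely, then there is no event horizon. Trapped surfaces of every shape are excluded as a consequence. Radiation of any strength is allowed, and no further symmetry is needed. We also obtain a sharp bound on the time that light needs to escape to a null convex wall: for a flat wall with radius of curvature $\rho$, every interior event is causally related to each portion of the wall lasting longer than $2\rho$. Finally we drop the isometry, and show that no string can remain hidden inside a nearly flat null convex tube of length $11\rho$ for a time $3\rho$.
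\end{abstract}

\section{Introduction}

According to the ``only if'' half of Thorne's hoop conjecture~\cite{thorne}, matter that is compressed in just two directions should not form a horizon. Spacetimes with a spacelike translation group $G_{1}=\RR$ are the natural test case. Gon\c calves~\cite{goncalves} argued that they have no invariant apparent horizons when the projected stress tensor obeys the dominant energy condition (DEC). He did so by reducing to $(2+1)$ dimensions and applying a theorem of Ida~\cite{ida}; for the case of cylindrical symmetry see~\cite{bcm}. Ida's theorem was later sharpened in~\cite{ssw,gsw}. In its strongest form, due to Galloway, Schleich and Witt~\cite{gsw}, it says that a compact two-dimensional initial data set with untrapped boundary, obeying the DEC with $\Lambda\geq0$, is a disk without marginally outer trapped curves.

These results need the DEC, and they concern a single slice. As Ida points out, the method says nothing about {\em event} horizons unless the spacetime is stationary. Under the weaker null energy condition, topological censorship~\cite{fsw,galloway,cgs} shows that the exterior region of a $(2+1)$ spacetime is spatially a disk or an annulus~\cite[Theorem 4]{ssw}. The annulus, which is the exterior of a black hole, is left open.

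Here we rule out the black hole, using only the null energy condition. Theorem 1 shows that a $G_{1}$-symmetric spacetime with a lasting conical far zone has no event horizon, and its corollary excludes trapped surfaces whether or not they share the symmetry. Theorem 2 is a quasi-local version with a sharp escape time. Theorem 3 assumes no isometry at all, and applies to tubes of finite length. In return, our hypotheses extend over an interval of time. This cannot be avoided, since the stresses on a single slice are free and can always be chosen to satisfy the null energy condition.

The proofs have two ingredients: (i) a hidden event prevents loops around the axis from contracting in the visible region, so that the angle swept by a light signal is well defined; (ii) after this angle is unwrapped, one can construct {\em open} wavefronts that converge everywhere and whose edges are harmless. A signal from such a front that sweeps the greatest angle contradicts the focusing of light. Covering spaces and fastest null geodesics are the standard tools of topological censorship and of time delay theorems~\cite{fsw,galloway,cgs,psw,gaowald}, and the last step is a null version of an argument of Frankel~\cite{frankel,cgs,huanglee}. In topological censorship the signal travels between different copies of the boundary. Here it returns to the same copy, and what is new is the use of its winding together with the fronts in (ii). All metrics are smooth and time oriented, and $8\pi G=c=1$.

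\section{Dimensional reduction}

Let $(M,g)$ satisfy ${\mathbf G}+\Lambda g={\mathbf T}$, with any $\Lambda$. Let $\RR$ act freely and properly by isometries, with spacelike generator $\xi=\partial_{z}$, and let $\pi:M\to N$ be the projection to the orbit space. Following~\cite{geroch,moncrief}, write
\beq
g=e^{-2\phi}\theta+e^{2\phi}(dz+A)^{2},
\eeq
where $\theta$ is a Lorentzian metric on $N$. We assume that $(N,\theta)$ is globally hyperbolic, and that
\beq
{\mathbf T}(k,k)\geq0\quad\mbox{for every null vector $k$ orthogonal to $\xi$}. \label{nec}
\eeq
This follows from the null energy condition, and also from the hypothesis of~\cite{goncalves}.

{\bf Lemma 1.} {\em Causal curves of $M$ project to causal curves of $N$, and causal curves of $N$ lift to causal curves orthogonal to $\xi$. A spacelike curve in $N$ and the cylinder above it have the same null expansions. Moreover $\Ric_{\theta}(k,k)\geq0$ for all null $k$.}

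{\bf Proof.} The first claim is clear. The second holds because the area element of the cylinder is $dz$ times the $\theta$-length element of the curve. For the third, put $\hat\theta=e^{-2\phi}\theta$ and $F=dA$, and identify $k$ with its lift. The Kaluza--Klein and conformal change formulae give
\begin{eqnarray*}
\Ric_{\hat\theta}(k,k)&=&\Ric_{g}(k,k)+\hat\nabla^{2}\phi(k,k)+(k\phi)^{2}+\frac{1}{2}e^{2\phi}|F(k,\cdot)|_{\hat\theta}^{2},\\
\Ric_{\theta}(k,k)&=&\Ric_{\hat\theta}(k,k)-\hat\nabla^{2}\phi(k,k)+(k\phi)^{2}.
\end{eqnarray*}
The Hessians cancel. The form $F(k,\cdot)$ annihilates $k$, so its squared norm is nonnegative. Finally $\Ric_{g}(k,k)={\mathbf T}(k,k)\geq0$. $\Box$

Only this property of $\Ric_{\theta}$ is used in $N$. Theorems 1 and 2 therefore hold in $(2+1)$ gravity as well.

A {\em wall} in a spacetime is a properly embedded timelike hypersurface $\cT$ that bounds a closed connected region $\cD$, its {\em inside}. A wall in $N$ is {\em cylindrical} if $\cT\approx\RR\times S^{1}$. A loop generating $\pi_{1}(\cT)$ is then called a {\em hoop}.

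{\bf Lemma 2.} {\em Let $p$ be an interior point of the inside $\cD$ of a cylindrical wall in $N$. There is an inextendible timelike curve $\Gamma\subset\cD\setminus\cT$ through $p$ such that the hoop has infinite order in $\pi_{1}(\cD\setminus\Gamma)$. If $p\notin J^{+}(P)\cup J^{-}(Q)$, then $\Gamma$ misses $J^{+}(P)\cap J^{-}(Q)$.}

{\bf Proof.} Choose a complete timelike vector field tangent to $\cT$. Its flow from a smooth Cauchy surface gives $\cD\approx\RR\times\Sigma$, where $\Sigma$ is a connected surface whose boundary is one circle. Let $\Gamma$ be the flow line of $p$, and join the corresponding point of $\Sigma$ to $\partial\Sigma$ by an embedded arc. The intersection number with this arc is a homomorphism $\pi_{1}(\cD\setminus\Gamma)\to{\mathbb Z}$, equal to $\pm1$ on the hoop. The part of $\Gamma$ after $p$ misses $J^{-}(Q)$, and the part before $p$ misses $J^{+}(P)$. $\Box$

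\section{Extremal light rays}

In this section $g$ is any globally hyperbolic metric in dimension at least three. Causal curves are locally Lipschitz and future directed. We use two standard facts. They hold both in the whole spacetime and for curves confined to the inside of a wall~\cite{he,afs}.
\begin{itemize}
\item[(C1)] The sets $I^{\pm}$ are open, and $p\ll q\leq r$ or $p\leq q\ll r$ implies $p\ll r$. This also holds in covering spaces of open subsets.
\item[(C2)] The causal curves between two compact sets fill a compact set. Their lengths in an auxiliary Riemannian metric are bounded, and every sequence of them has a subsequence converging uniformly to such a curve, after reparametrization.
\end{itemize}
Suppose the curves in (C2) are lifted to a cover of an open set containing them all, with initial points in a fixed compact set. Then the lifts also stay in a compact set and have convergent subsequences.

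We write $\Theta$ for the expansion of a spacelike submanifold of codimension two along a future null normal.

{\bf Lemma 3.} {\em Let $\gamma:[0,1]\to M$ be a null geodesic, with tangent $\ell$, from a submanifold $E$ to a submanifold $R$. In each of the following cases $\gamma$ has a smooth variation through timelike curves from $E$ to $R$.

(i) There is a vector $Y$ at $\gamma(0)$, tangent to $E$ and pointing into $E$ if $\gamma(0)\in\partial E$, with $g(Y,\ell)>0$; or the time reverse of this holds at $\gamma(1)$.

(ii) $E$ and $R$ are spacelike of codimension two and orthogonal to $\gamma$ at interior points, $\Ric(\ell,\ell)\geq0$, and $\Theta_{E}(\ell)<\Theta_{R}(\ell)$.}

{\bf Proof.} Consider a variation $\gamma_{\epsilon}(\lambda)$ with velocity $Y$ and acceleration $B$, and put $f=\frac{1}{2}g(\gamma_{\epsilon}',\gamma_{\epsilon}')$. At $\epsilon=0$,
\beq
\partial_{\epsilon}f=g(Y,\ell)',\qquad
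\partial^{2}_{\epsilon}f=g(Y',Y')-g({\rm Riem}(Y,\ell)\ell,Y)+g(B,\ell)'. \label{var}
\eeq
In case (i), extend $Y$ so that $Y(1)=0$ and $g(Y,\ell)$ is linear in $\lambda$. Then $\partial_{\epsilon}f<0$.

In case (ii), transport an orthonormal basis of $TE$ parallel along $\gamma$. Add multiples of $\ell$ to obtain fields $Y_{i}$ tangent to $E$ and $R$ at the two ends. For each of them $\partial_{\epsilon}f=0$ and $g(Y_{i}',Y_{i}')=0$. Keeping the endpoints on $E$ and $R$ forces $g(B,\ell)=-g(\nabla_{Y_{i}}\ell,Y_{i})$ there, with $\ell$ extended as a normal field. Hence the numbers $I_{i}=\int_{0}^{1}\partial_{\epsilon}^{2}f\,d\lambda$ satisfy
$$
\sum_{i}I_{i}=\Theta_{E}-\Theta_{R}-\int_{0}^{1}\Ric(\ell,\ell)\,d\lambda<0.
$$
Pick $i$ with $I_{i}<0$. Between the ends $g(B,\ell)$ is free, so we can make $\partial_{\epsilon}^{2}f$ equal to the constant $I_{i}$. $\Box$

Let $\nu$ be the outward unit normal of a wall, and let $K(X,Y)=g(\nabla_{X}\nu,Y)$. The wall is {\em null convex} if $K(k,k)\geq0$ for all null $k$ tangent to it. In the rest of this section causal curves are confined to $\cD$. The first step of the next proof is known for null convex boundaries; see~\cite{hu}.

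{\bf Lemma 4.} {\em Let the wall be null convex. Let $\gamma$ be a nonconstant causal curve in $\cD$, or in a cover of an open subset of $\cD$, whose endpoints lie on the wall and cannot be joined by a timelike curve. Then either (a) $\gamma$ is a null geodesic meeting the wall only at its endpoints, and transversally, or (b) $\gamma$ is a null geodesic of the wall with $K(\gamma',\gamma')=0$.}

{\bf Proof.} Let $d$ be the signed distance from the wall, positive inside, so that $\nabla^{2}d=-K$ on vectors tangent to the wall. Along a null geodesic that touches the wall, the tangent differs by $O(|d|+|d'|)$ from a null vector tangent to the wall. Thus $d''\leq C(|d|+|d'|)$. Suppose that $d(0)=d'(0)=0$ and that $d\geq0$ for $\lambda\geq0$. Then both $d(\lambda)$ and $\frac{1}{2}\int_{0}^{\lambda}|d'|$ are at most $\int_{0}^{\lambda}(d')_{+}$. It follows that $(d')_{+}\leq C'\int_{0}^{\lambda}(d')_{+}$, and Gronwall's inequality gives $d=0$ near $\lambda=0$. So a null geodesic coming from the interior meets the wall transversally, in either time direction.

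By (C1), no two points of $\gamma$ are joined by a timelike curve. Suppose that $\gamma$ has a point off the wall. The maximal arc off the wall through this point is a null geodesic, and it reaches the wall transversally at some point $q$. Assume that $\gamma$ continues beyond $q$. Take points $p,q'$ of $\gamma$ just before and just after $q$. The arc from $p$ to $q'$ is not an unbroken geodesic, because the geodesic leaves $\cD$ at $q$. Hence the short geodesic from $p$ to $q'$ is timelike. For $q'$ close to $q$ it is $C^{1}$-close to the arc $pq$, so $d$ decreases along it to the value $d(q')\geq0$. It therefore lies in $\cD$, a contradiction. The past end is treated in the same way, and (a) follows.

If $\gamma$ lies in the wall, it is a null geodesic of the wall. Near a point with $K(\gamma',\gamma')>0$ it is not a geodesic of the spacetime, so two nearby points of it are joined by a short timelike geodesic. Along that geodesic $d''<0$, so it lies in $\cD$. This contradiction gives (b). $\Box$

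A {\em window} is a compact piece $\cW$ of the wall, with the same dimension as the wall, which is the product of a cell with a circle. We call the circle the hoop and its coordinate $x$. Let $\tilde\cW$ be the unwrapped window, on which $x$ is real valued. We use three further terms.
\begin{itemize}
\item An {\em emitter} is a compact hypersurface $E$ of $\tilde\cW$, with boundary and possibly corners. Away from its boundary it is spacelike, with $\Theta<0$ along the inward future null normal.
\item A {\em receiver} is the time reverse of an emitter. It has $\Theta>0$ along the outward future null normal.
\item A boundary point of an emitter is {\em grazing} if there is a past-directed null vector $k$ there, tangent to $E$ and pointing into $E$, with $K(k,k)>0$. For a receiver, $k$ is to be future directed.
\end{itemize}

{\bf Lemma 5.} {\em Let the wall be null convex, and let $\Ric(k,k)\geq0$ for all null $k$ in $\cD$. Suppose that $\tilde\cW$ contains an emitter $E$ and receivers $R_{s}$, $s\geq s_{0}$, disjoint from $E$. Suppose that $R_{s}$ depends continuously on $s$ in the Hausdorff sense, that $\min_{R_{s}}x\to\infty$ as $s\to\infty$, and that:

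(a) some causal curve in $\tilde\cW$ runs from $E$ to $R_{s_{0}}$;

(b) each boundary point of $E$ is grazing or cannot send a signal in $\cD$ to any $R_{s}$, and each boundary point of $R_{s}$ is grazing or cannot receive a signal in $\cD$ from $E$.

Then the hoop has finite order in $\pi_{1}(\cO)$, for every open $\cO\subset\cD$ containing $J^{+}(\cW)\cap J^{-}(\cW)$.}

{\bf Proof.} Suppose the order is infinite. Then $\tilde\cW$ embeds as a closed subset of the universal cover of the component of $\cO$ containing $\cW$. We work in this cover. By (a) and (C2), the set of $s$ for which $R_{s}$ meets $J^{+}(E)$ is nonempty, bounded and closed. Let $s$ be its largest element, and let $\gamma$ be a causal curve from $E$ to $R_{s}$. No timelike curve joins $E$ to $R_{s}$, since otherwise (C1) would allow $s$ to be increased. Thus Lemma 4 applies to $\gamma$, and by (b) any boundary point at which $\gamma$ starts or ends is grazing.

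We next use Lemma 3(i). In case (b) of Lemma 4 we apply it within the wall. In case (a) we apply it in the spacetime, where transversality keeps small variations inside $\cD$. It shows that at each end one of two things happens. Either the endpoint is not a boundary point and $\gamma$ is orthogonal to the front, or the endpoint is grazing and $\gamma'$ is parallel to $k$.

In case (b) of Lemma 4 both are impossible. A null vector of the wall is never orthogonal to a spacelike hypersurface of the wall, and $K(k,k)>0$ whereas $K(\gamma',\gamma')=0$. So $\gamma$ is transversal, and then $\gamma'$ is not parallel to $k$. It therefore leaves $E$ along the inward normal and reaches $R_{s}$ along the outward normal, with $\Theta_{E}<0<\Theta_{R_{s}}$. Lemma 3(ii) now gives a timelike curve from $E$ to $R_{s}$, a contradiction. $\Box$

Null convexity was used only near $J^{+}(\cW)\cap J^{-}(\cW)$. In Theorems 2 and 3 it need only be assumed there.

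\section{Absence of event horizons in $G_{1}$-symmetric spacetimes}

We describe null infinity in Bondi coordinates on the orbit space, in the spirit of~\cite{abs}. Suppose that $N$ has a cylindrical wall, not necessarily null convex, whose outside is a product $\cT\times[0,\infty)$. Suppose that the outside contains a closed set $Z$ with coordinates $u\geq0$, $r\geq r_{\cT}(u)>0$, $x\in\RR/2\pi{\mathbb Z}$. Here $r=r_{\cT}(u)$ is the part of the wall to the future of a hoop, and
\beq
\theta=-V du^{2}-2e^{2\beta}du\,dr+r^{2}(dx-U du)^{2}, \label{bondi}
\eeq
with $\partial_{r}$ future directed. We call $Z$ a {\em conical far zone} if the following hold.
\begin{itemize}
\item[(F1)] On each compact interval of $u$, and for large $r$, the function $V$ lies between two positive constants, $\partial_{u}V$ is bounded, and
\begin{eqnarray*}
\beta,\ \partial_{u}\beta,\ \partial_{x}\beta,\ r\partial_{r}\beta=O(r^{-1}),\\
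U,\ \partial_{u}U,\ \partial_{x}U,\ r\partial_{r}U=O(r^{-3/2}).
\end{eqnarray*}
\item[(F2)] No causal curve of $N$ leads from a point of $Z$ to a point of $Z$ with smaller $u$.
\item[(F3)] From each point of $Z$ there are causal curves in $Z$ along which $x$ changes by arbitrarily large amounts.
\end{itemize}

A flat cone of angle $2\pi\alpha$ has $V=\alpha^{2}$ and $\beta=U=0$. In general $V$ may depend on $u$ and $x$, and neither smallness nor uniformity in $u$ is required in (F1). Condition (F2) says that $u$ is a retarded time. Condition (F3) is our completeness assumption on infinity. It holds, for example, if $r_{\cT}$ is constant, $\inf V>0$ and $2r|U|\leq\sqrt{V}$, as one sees from the null curves of constant $r$. Each point of $Z$ sends a ray to $r=\infty$, so the black hole region is $\cD\setminus J^{-}(Z)$. In Theorem 1 and its corollary, causal curves may cross the wall.

{\bf Theorem 1.} {\em Let $(M,g)$ be a $G_{1}$-symmetric spacetime as in section 2, obeying (\ref{nec}), whose orbit space has a conical far zone. Then every event inside the wall can send a signal to infinity. Thus $(M,g)$ has no event horizon.}

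{\bf Proof.} By Lemma 1 it suffices to work in $N$. Suppose that $p\in\cD\setminus J^{-}(Z)$. Then $p$ is not on the wall.

{\em Step 1: unwrapping.} The set $Z$ lies in the future of the circle $c=\{u=0,\,r=r_{\cT}(0)\}$, and $J^{+}(c)\cap J^{-}(p)$ is compact. So there is $u_{0}>0$ such that $p\notin J^{+}(Z_{0})$, where $Z_{0}=\{u\geq u_{0}\}$. By Lemma 2, every causal curve between points of $Z_{0}$ lies in $N\setminus\Gamma$. The hoop has infinite order there, because the outside of the wall is a product. We pass to the universal cover of $N\setminus\Gamma$ and fix one lift of $Z_{0}$, on which $x$ is real valued.

{\em Step 2: a converging front.} Consider a curve $r=r(x)$ on the cone $u=u_{0}$. Its null normals are $\partial_{r}$ and $n=\partial_{u}+n^{r}\partial_{r}+n^{x}\partial_{x}$, where
\beq
n^{r}=\frac{1}{2}\Big(e^{2\beta}\frac{r'^{2}}{r^{2}}-e^{-2\beta}V\Big),\qquad n^{x}=U+e^{2\beta}\frac{r'}{r^{2}}. \label{normal}
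\eeq
Displacement along $n$ carries the curve into a neighbouring cone, where the length element is again $r\,dx$. Hence $\Theta(n)=n^{r}/r+dn^{x}/dx$, that is,
\beq
r\Theta(n)=e^{2\beta}\Big(\frac{r''}{r}-\frac{3r'^{2}}{2r^{2}}\Big)-\frac{1}{2}e^{-2\beta}V+r\frac{dU}{dx}+2e^{2\beta}\frac{r'}{r}\frac{d\beta}{dx},
\eeq
with $d/dx=\partial_{x}+r'\partial_{r}$. Choose $\omega>0$ with $4\omega^{2}$ smaller than the lower bound for $V$ in (F1), and take
\beq
r(x)=r_{0}/\cos^{2}\omega x,\qquad |x|<\pi/2\omega. \label{front}
\eeq
The expression in parentheses equals $2\omega^{2}$, and $|r'/r|\leq2\omega(r/r_{0})^{1/2}$. By (F1),
$$
r\Theta(n)=2\omega^{2}-V/2+O(r_{0}^{-1/2})
$$
uniformly along the whole curve. Fix $r_{0}$ so large that $\Theta(n)<0$ everywhere on it.

By (F3), some causal curve from the point $x=0$ of this front reaches a point with $|x|>1+\pi/2\omega$. Reflecting $x$ if necessary, we take $x$ positive there. Let $u_{1}>u_{0}$ be the retarded time of that point. Continuing along $\partial_{r}$, the curve reaches the same value of $x$ on each of the lines $S_{b}=\{u=u_{1},\,r=b\}$ with $b$ large.

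{\em Step 3: the ends of the front.} For $u_{0}\leq u\leq u_{1}$ and large $r$, (\ref{bondi}) and (F1) show that causal curves obey
$$
du\geq0,\qquad C\,du+dr\geq0,\qquad r^{2}(dx-Udu)^{2}\leq C\,du\,(C\,du+dr)
$$
for some constant $C$. Suppose that such a curve starts at $u=u_{0}$, $r=r_{1}$, with $r_{1}$ large. While $u\leq u_{1}$ it stays in $r\geq r_{1}/2$, and $\int(C\,du+dr)/r^{2}=O(1/r_{1})$. By the Cauchy--Schwarz inequality, $x$ changes by $O(r_{1}^{-1/2})$. By (F2), a curve that passes $u_{1}$ cannot return to $S_{b}$.

Fix $r_{1}>r_{0}$ so large that this change in $x$ is less than $1$ and the bounds of (F1) hold for $r\geq r_{1}/2$. Let $E$ be the compact part $r\leq r_{1}$ of the front (\ref{front}). Signals from the two ends of $E$ reach $S_{b}$ only at $x<1+\pi/2\omega$.

{\em Step 4: the ray of greatest winding.} For each large $b$, (C2) provides a causal curve $\gamma_{b}$ from $E$ to $S_{b}$ with the largest final value of $x$. By Steps 2 and 3 it does not start at an end of $E$. By (C1), no timelike curve joins $E$ to its endpoint. Hence it is a null geodesic orthogonal to $E$, with no focal point before its end~\cite[section 4.5]{he}. It is not a generator of the cone $u=u_{0}$, so we may take its initial tangent to be $n$. By Lemma 1 the Raychaudhuri equation gives $d\Theta/d\lambda\leq-\Theta^{2}$. The affine length of $\gamma_{b}$ is therefore at most
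$$
\lambda_{*}=1/\min_{E}|\Theta(n)|,
$$
which does not depend on $b$.

{\em Step 5: the limit $b\to\infty$.} Project $\gamma_{b}$ to $N$. By (F2) it has a last point $q_{b}$ in the compact set $\{r=r_{1},\ u_{0}\leq u\leq u_{1}\}$, after which it stays in $r>r_{1}$. By (C2), the part before $q_{b}$ lies in a fixed compact set and has bounded Riemannian length. The geodesic equation then bounds $\gamma_{b}'$ at $q_{b}$, uniformly in $b$.

After $q_{b}$, put $\cE=-\theta(\gamma_{b}',\partial_{u})$. In the coframe $du$, $dr$, $r(dx-Udu)$, the metric and its inverse are bounded, and $\partial_{u}$ is bounded and uniformly timelike if $r_{1}$ was chosen large enough. So the components of $\gamma_{b}'$ are $O(\cE)$. Also $\partial_{u}\theta$ is the product of $du$ with a bounded one-form. Therefore
$$
\frac{d\cE}{d\lambda}=-\frac{1}{2}(\partial_{u}\theta)(\gamma_{b}',\gamma_{b}')\leq C\,\cE\,\frac{du}{d\lambda}.
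$$
Since $u\leq u_{1}$, both $\cE$ and $dr/d\lambda$ are bounded independently of $b$. This gives $b\leq r_{1}+C\lambda_{*}$, which is false for large $b$. $\Box$

The corollary follows by the usual argument that trapped surfaces cannot be seen~\cite{he,cgs}. It covers compact surfaces of any topology, as well as invariant cylinders.

{\bf Corollary.} {\em Under the hypotheses of Theorem 1, let $S\subset M$ be a spacelike surface without boundary. Suppose that $\pi(S)$ is compact, lies inside the wall, and sends no signal to the initial cone $u=0$. Then the two future null expansions of $S$ are not both nonpositive everywhere. If $S$ bounds a region $\mathcal B$ of a spacelike hypersurface, and $\pi({\mathcal B})$ has the same three properties, then the outward expansion of $S$ is positive somewhere.}

{\bf Proof.} By Theorem 1, $J^{+}(\pi(S))$ meets some cone $u=u_{1}$. Take $b$ large, and let $u_{*}\in(0,u_{1}]$ be the least retarded time at which it meets $r=b$. Lift a connecting curve, orthogonally to $\xi$, to a curve $\gamma$ from $S$ to the cylinder $R$ over the circle $\{u=u_{*},\,r=b\}$. No timelike curve joins $S$ to $R$. So $\gamma$ is a null geodesic, and it is orthogonal to both surfaces by Lemma 3(i).

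It cannot arrive along the normal (\ref{normal}), which has $n^{r}<0$ on this circle, for it would then have crossed $r=b$ at a smaller $u$. It thus arrives along $\partial_{r}$, and $\Theta_{R}>0$. By (\ref{nec}) and Lemma 3(ii), $\Theta_{S}(\gamma')\geq\Theta_{R}(\gamma')>0$. For the last claim, repeat the argument with $\mathcal B$ in place of $S$. By Lemma 3(i), $\gamma$ then starts on $S$ along the outward normal. $\Box$

We now replace the far zone by a finite window. Suppose that a cylindrical wall in $N$ contains a window $|t|\leq h$, whose circles are hoops, with induced metric $\Omega^{2}(-dt^{2}+dx^{2})$. Consider a spacelike curve $t=f(x)$ in it, and put $y=f'$ and $\sigma=\sqrt{1-y^{2}}$. Its future null normals are $(\partial_{t}+y\partial_{x})/(\Omega\sigma)\pm\nu$, and their expansions are given by
\beq
\Omega\sigma^{2}\Theta_{\pm}=\frac{f''}{\sigma}+\sigma(\partial_{t}+y\partial_{x})\ln\Omega\pm\frac{K(X,X)}{\Omega},\qquad X=\partial_{x}+y\partial_{t}. \label{exp}
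\eeq
We assume that, throughout the window and for all $y\in[-1,1]$,
\beq
\Omega^{-1}K(X,X)-\sigma\,|(\partial_{t}+y\partial_{x})\ln\Omega|\geq\kappa(\sigma), \label{helix}
\eeq
where $\kappa$ is smooth and positive on $[0,1]$. By (\ref{exp}), this says that the helices $f''=0$ are untrapped, with margin $\kappa$.

{\bf Theorem 2.} {\em Let $(M,g)$ be as in section 2, obeying (\ref{nec}). Let a null convex cylindrical wall in $N$ contain a window $\cW$ satisfying (\ref{helix}), with
\beq
2h>T_{*}:=2\int_{0}^{1}\frac{d\sigma}{\kappa(\sigma)}. \label{time}
\eeq
Then every event inside the wall can either receive a signal from the window or send one to it, along a curve inside the wall. In particular, if such windows occur at arbitrarily late times, there is no event horizon inside the wall.}

{\bf Proof.} Choose $\mu>1$ and $\delta>0$ with $\mu T_{*}/2+\delta<h$. Let $E$ be the curve
\beq
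x=\mu\int_{0}^{\psi}\frac{d\psi'}{\kappa(\cos\psi')},\qquad t=-\delta-\mu\int_{0}^{\cos\psi}\frac{d\sigma}{\kappa(\sigma)},\qquad|\psi|\leq\frac{\pi}{2}.
\eeq
It has $y=\sin\psi$, $\sigma=\cos\psi$ and $f''/\sigma=\kappa/\mu$. By (\ref{exp}) and (\ref{helix}),
$$
\Omega\sigma^{2}\Theta_{-}\leq\kappa/\mu-\kappa<0,
$$
so $E$ is an emitter. At both ends the tangent pointing into $E$ is null and past directed, and $K>0$ on it by (\ref{helix}). The ends are therefore grazing.

For $s\geq0$, let $R_{s}$ be the image of $E$ under $(t,x)\mapsto(-t,x+s)$. The same computation shows that $R_{s}$ is a receiver with grazing ends. It lies in $t\geq\delta$, while $E$ lies in $t\leq-\delta$, and the timelike line $x=0$ joins $E$ to $R_{0}$. Lemmas 1 and 5 thus apply.

If an interior point lay outside $J^{+}(\cW)\cup J^{-}(\cW)$, Lemma 2 would give a set $\cO=\cD\setminus\Gamma$ contradicting Lemma 5. Points of the wall are covered because $J^{\pm}(\cW)$ are closed. For the last claim, note that a given event does not lie in the future of a sufficiently late window. $\Box$

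The time $T_{*}$ is sharp. For a flat wall with $\Omega=1$ and $K=dx^{2}/\rho$ we have $T_{*}=2\rho$. In Minkowski space, the event on the axis at $t=0$ is unrelated to every shorter window. Smoothing the tip of a cone over a small region shows that $2\rho$ is also optimal for each deficit angle.

Equality holds in anti-de Sitter space too. With unit curvature radius and the wall at area radius $r$, one finds
$$
\kappa=\frac{1+r^{2}\sigma^{2}}{r\sqrt{1+r^{2}}},\qquad T_{*}=2\sqrt{1+r^{2}}\,\arctan r.
$$
This is exactly the proper time on the wall for light to reach the centre and return. The BTZ black hole~\cite{btz} with lapse $\sqrt{r^{2}-m}$, $m>0$, obeys the energy condition, but it has $K(k,k)<0$ on every wall of constant $r>\sqrt{m}$. For $m=0$ it has $\kappa=\sigma^{2}$, and the return times are unbounded. So the positivity of $\kappa$ cannot be dropped.

\section{Absence of black strings without symmetry}

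Without the isometry, a long tube may of course contain a small black hole. What survives is that the hidden region cannot run through the tube.

{\bf Theorem 3.} {\em Let $h>\rho>0$ and $L>2h\sqrt{h/(h-\rho)}$. There is $\epsilon>0$, depending only on $h/\rho$ and $L/\rho$, with the following property. Let $(M,g)$ be a four-dimensional globally hyperbolic spacetime obeying the null energy condition, with a time function $t$ and a null convex wall. Let the wall contain a window $\cW$ with coordinates $|t|\leq h$, $|z|\leq L$ and $x$, the last of any period. Suppose that, in units with $\rho=1$, the induced metric $\bar g$ and the tensor $K$ satisfy
\begin{eqnarray}
\|\bar g-(-dt^{2}+dx^{2}+dz^{2})\|_{C^{3}}\leq\epsilon,\nonumber\\
K\geq dx^{2}-\epsilon\,(dt^{2}+dx^{2}+dz^{2}). \label{near}
\end{eqnarray}
Then the hoop has finite order in $\pi_{1}(\cO)$, for every open $\cO\subset\cD$ containing $J^{+}(\cW)\cap J^{-}(\cW)$.

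Suppose also that $\{t=-h\}$ is a smooth spacelike Cauchy surface, and let $\Sigma$ be its part inside the wall. Let $\mathcal S\subset\Sigma$ be a closed set that links the hoop, in the sense that the hoop has infinite order in $\pi_{1}(\Sigma\setminus\mathcal S)$. Then some point of $\mathcal S$ can send a signal to the window.}

{\bf Proof.} Put $\rho=1$. Choose $\mu\in(1,h)$, $\tau_{0}>\mu/(\mu-1)$ and $\delta>0$ such that
\beq
\mu+2\delta<h,\qquad(\tau_{0}+2\mu+3\delta)^{2}-\tau_{0}^{2}<L^{2}. \label{fit}
\eeq
This is possible because the left side of the second inequality tends to $4h^{3}/(h-1)$ as $\mu\to h$, $\tau_{0}\to h/(h-1)$ and $\delta\to0$. Define
$$
\tau=\sqrt{(t+\tau_{0}+\mu+\delta)^{2}-z^{2}},\qquad f(x)=\tau_{0}+\mu\Big(1-\cos\frac{x}{\mu}\Big).
$$
Put $x_{1}=\pi\mu/2$, $y=f'=\sin(x/\mu)$ and $\sigma=\cos(x/\mu)$. For a flat wall the emitter will be
$$
\{\tau=f(x),\ |x|\leq x_{1},\ -\mu-\delta\leq t\leq\mu+2\delta\}.
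$$
By (\ref{fit}) it lies in the interior of $\tilde\cW$.

For general $\bar g$ we adjust this surface so that its edges $x=\pm x_{1}$ remain exactly grazing. Near these edges, solve the eikonal equation $\bar g^{-1}(dw_{\pm},dw_{\pm})=0$ with $w_{\pm}=\tau\mp x$ on $x=\pm x_{1}$. In the flat metric $\tau\mp x$ is a solution, and the initial surfaces are noncharacteristic for it. By the method of characteristics, $w_{\pm}$ exist on fixed neighbourhoods of the edges and tend to $\tau\mp x$ in $C^{2}$ as $\epsilon\to0$. Take fixed cutoffs $\chi_{\pm}(x)$ of small support, equal to $1$ near $\pm x_{1}$, and set
\beq
\Phi=\tau-f(x)+\chi_{+}(w_{+}-\tau+x)+\chi_{-}(w_{-}-\tau-x).
\eeq
Let $E$ be the surface $\{\Phi=0,\ |x|\leq x_{1},\ t\leq\mu+2\delta\}$ close to the flat one.

Let $Q=-\bar g^{-1}(d\Phi,d\Phi)$, which equals $\sigma^{2}$ in the flat case. Near $x=x_{1}$ we have $d\Phi=dw_{+}+(1-y)\,dx$, and so
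$$
\frac{Q}{\sigma^{2}}=-\frac{2\bar g^{-1}(dw_{+},dx)+(1-y)\,\bar g^{-1}(dx,dx)}{1+y}.
$$
A similar formula holds near $-x_{1}$. Hence $Q/\sigma^{2}\to1$ and $\sqrt{Q}\to\sigma$ in $C^{1}$ as $\epsilon\to0$, up to and including the edges. In particular, $E$ is spacelike for $|x|<x_{1}$.

The future unit normal of $E$ in the wall is $n=-\bar\nabla\Phi/\sqrt{Q}$. The expansion along $n-\nu$ is $\Theta={\rm div}_{\bar g}\,n-{\rm tr}_{E}K$, so that
\beq
Q\,\Theta=-\sqrt{Q}\;\Box_{\bar g}\Phi+\bar g^{-1}(d\Phi,d\sqrt{Q})-P^{ij}K_{ij}, \label{qexp}
\eeq
where $P=Q\bar g^{-1}+\bar\nabla\Phi\otimes\bar\nabla\Phi$. In the flat case $\Box\Phi=-1/\tau-\sigma/\mu$ and $\bar g^{-1}(d\Phi,d\sigma)=y^{2}/\mu$. The first two terms of (\ref{qexp}) therefore tend uniformly to $\sigma/\tau+1/\mu$. The tensor $P$ is positive semidefinite and bounded, and $P^{xx}\to\sigma^{2}+y^{2}=1$. By (\ref{near}), $P^{ij}K_{ij}\geq1-o(1)$. For small $\epsilon$ we conclude that
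$$
Q\,\Theta\leq\frac{1}{\tau_{0}}+\frac{1}{\mu}-1+o(1)<0.
$$
Thus $E$ is an emitter. At $x=\pm x_{1}$ the vector $k=\bar\nabla\Phi$ is null, past directed and tangent to $E$. It points into $E$, since $dx(k)\to\mp1$. Also $K(k,k)=P^{ij}K_{ij}>0$. These edges are therefore grazing.

Construct $R_{s}$ in the same way, with $-t$ in place of $t$ and $x-s$ in place of $x$. The estimates are uniform in $s$, and $R_{s}$ depends continuously on $s$. The remaining edge of $E$ lies at $t=\mu+2\delta$, while $t\leq\mu+\delta+o(1)$ on every $R_{s}$. Since $t$ is a time function, this edge sends no signal to any receiver. Likewise, the remaining edge of $R_{s}$ receives none from $E$.

Put $s_{0}=2x_{1}+\delta$. For $s\geq s_{0}$ the ranges of $x$ on $E$ and $R_{s}$ are disjoint. The straight segment from $(t,x,z)=(-\delta,x_{1},0)\in E$ to $(\delta,x_{1}+\delta,0)\in R_{s_{0}}$ is timelike. Lemma 5 now gives the first claim.

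For the second, suppose that $\mathcal S$ misses $J^{-}(\cW)$. Use a timelike flow tangent to the wall to write $\cD\approx\RR\times\Sigma$. The future half of $\RR\times\mathcal S$ misses $J^{-}(\cW)$. The past half has $t<-h$, so it misses $J^{+}(\cW)$. The set $\cO=\RR\times(\Sigma\setminus\mathcal S)$ then contradicts the first claim. $\Box$

For $h=3\rho/2$ the condition on the length is $L>3\sqrt{3}\,\rho$, so a window of duration $3\rho$ and length $11\rho$ suffices. The condition $h>\rho$ cannot be lowered, as the axis of a cylinder in Minkowski space shows. We do not claim that the bound on $L$ is optimal.

These results extend the evidence of~\cite{goncalves} for the hoop conjecture from apparent horizons to event horizons, from the DEC to the null energy condition, and, in Theorem 3, from infinite symmetric cylinders to finite tubes with an arbitrary interior. They also bear on cosmic censorship. If a surface as in the corollary does become trapped while (\ref{nec}), (F1) and (F2) hold, then (F3) must fail. The collapse cannot end in a black hole surrounded by a lasting conical far zone.

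\end{document}
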